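\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bM}{\cM^{\dag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pth}[1]{\langle #1\rangle}

\title{A short proof of the stable Morse description\\
of the fundamental group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
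  The flow of a Morse function that is quadratic at infinity determines
  the fundamental group of the underlying closed manifold: by a theorem
  of Barraud and Bertuol, this group is the quotient of a group of Morse
  loops by two families of relations. We give a shorter proof, for the
  same generators and relations and under the same hypotheses.
  Compactness provides a uniform scale below which any two loops give the
  same Morse loop up to a relation, and this relation is read off a
  single closed curve in an annulus. No analysis of bifurcations is
  needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A Morse function on a closed manifold $M$ gives a presentation of
$\pi_{1}(M)$, which can be read on the unstable manifolds of dimension at
most two. This is no longer so for a stable Morse function, that is, a
Morse function on $M\times\R^{N}$ which is a non degenerate quadratic
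form near infinity. Most flow lines then escape, and Damian \cite{Dam}
showed that there may be too few critical points to provide one for each
generator.

Generators can nevertheless be found in the dynamics. Barraud \cite{Bar},
working in Floer theory, built them from the components of one
dimensional moduli spaces, and introduced the ``crocodile walk'', which
converts an ordinary loop into a word in these components. Relations for
the stable Morse case were given by Barraud and Bertuol \cite{BB} (see
also the thesis \cite{Ber}, and \cite{Con} for continuation maps in the
non stable case). They are of two kinds. The first identifies a Morse
loop with the word produced by the crocodile walk along it. The second
comes from trees of ``patches'' made of bouncing trajectories.

Let $\cL$ be the group of Morse loops and $\cR$ the normal subgroup
generated by these relations. The purpose of this note is a simpler proof
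of the main result of \cite{BB} (theorem 1.1 there, in its precise form,
theorem 6.14).

\begin{theorem}[Barraud--Bertuol]\label{thm:main}
  For all regular stable Morse data on a closed based manifold
  $(M,\star)$, and hence for generic data, evaluation induces an
  isomorphism
  $$
  \cL/\cR\xrightarrow{\ \sim\ }\pi_{1}(M,\star).
  $$
\end{theorem}

The difficulty is injectivity. We deduce it from one statement,
proposition \ref{prop:close}: there is an $\eps>0$, depending only on the
data, such that walks along any two $\eps$-close loops give the same word
modulo a tree of patches. An arbitrary continuous homotopy can then be
cut into jumps of size less than $\eps$. The point is that a trajectory
which bounces with a small error can be corrected into one which bounces
exactly, so that all constructions need only be approximate.

\begin{remark}
  The proof in \cite{BB} follows a generic homotopy, along which the
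  walks of the function and of its opposite degenerate finitely often and
  never simultaneously. Each of the two regimes has its own invariance
  lemma (6.19 and 6.20 there). The second requires an exact
  synchronization of two walks without common singular values (6.15), a
  further bifurcation argument to see that this preserves the word
  (6.17), and a modification of the walks near the base point. None of
  these steps occurs below. Sections 6.3 to 6.5 of \cite{BB} are replaced
  by two elementary lemmas and proposition \ref{prop:close}.
\end{remark}

\begin{remark}
  The objects, and the easy half of the theorem (lemmas \ref{lem:track}
  and \ref{lem:croco}, proposition \ref{prop:sound}), are due to
  \cite{Bar,BB}; we include proofs for completeness. The idea of using an
  upward walk to cut the comparison of two downward walks into patches
  also belongs to \cite{BB}. Lemma \ref{lem:curve} is a standard
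  separation argument. It serves as an approximate substitute for the
  mountain climbing theorem \cite{Hom,Whi}, of which the synchronization
  in \cite{BB} is a version. What is new is the uniform scale, and the
  construction of the whole tree from one curve.
\end{remark}

Sections \ref{sec:setting} to \ref{sec:walks} recall the moduli spaces,
the generators and the walks. The relations are recalled at the beginning
of section \ref{sec:relations}, and the new argument occupies sections
\ref{sec:prep} to \ref{sec:proof}.

\section{Settings}\label{sec:setting}

\subsection{Stable Morse setting}

Let $M$ be a closed manifold of dimension $n$, which we may assume
connected, with a Riemannian distance $d$. \emph{Stable Morse data}
consist of a Morse function $f$ on $M\times\R^{N_{+}}\times\R^{N_{-}}$
and a pseudo gradient $X$ for $f$. We require that $X$ be the standard
gradient in a Morse chart around each critical point, and that outside a
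compact set $f=\|\zeta_{+}\|^{2}-\|\zeta_{-}\|^{2}$ and $X$ be its
gradient for a product metric, Euclidean in the coordinates
$\zeta_{\pm}\in\R^{N_{\pm}}$. The \emph{index} $|c|$ of a critical point
is its Morse index minus $N_{-}$, and $\Crit_{k}$ is the set of critical
points of index $k$.

Besides $\star$, the relations involve a second base point, denoted here
by $\diamond$. It is taken close to $\star$ in \cite{BB}; its position
will not matter to us.

\subsection{Moduli spaces review}

For critical points $c,c'$, let $\cM(c,c')$ be the space of possibly
broken trajectories of $-X$ from $c$ to $c'$. The letter $M$ in the first
slot means that the trajectory starts at a finite time on
$M\times\{0\}\times\R^{N_{-}}$. In the second slot, it means that the
trajectory stops at a finite time on $M\times\R^{N_{+}}\times\{0\}$. The
projections to $M$ of these two ends are denoted by $\ev_{-}$ and
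$\ev_{+}$, and writing $\star$ or $\diamond$ instead of $M$ prescribes
the value of that projection. The spaces of \emph{bouncing trajectories}
are the fiber products
$$
\bM(\,\cdot\,,\,\cdot\,)=
\{(\xi,v)\in\cM(\,\cdot\,,M)\times\cM(M,\,\cdot\,):\
\ev_{+}(\xi)=\ev_{-}(v)\}.
$$

The data and base points are \emph{regular} if all these spaces are cut
out transversely, stratum by stratum. This is the standing assumption of
\cite[section 3]{BB}, under which $\cL$ and $\cR$ are defined. As in that
paper, we take the following standard facts of Morse theory as
background.
\begin{itemize}
\item
  Regularity is a generic condition.
\item
  For regular data, the above spaces are compact smooth manifolds with
  corners, and $\ev_{\pm}$ are smooth. The boundary strata correspond to
  breaking and to the vanishing of the length of a finite trajectory.
  Concatenation of trajectories, written as juxtaposition, is continuous.
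\item
  $\dim\cM(c,c')=|c|-|c'|-1$, $\dim\cM(c,M)=|c|$, $\dim\cM(M,c)=n-|c|$
  and $\dim\cM(M,M)=n+1$. Prescribing an end lowers the dimension by $n$.
\end{itemize}
See \cite{AD} for the transversality methods, and \cite[theorem 2.3 and
remark 2.4]{Weh} for the corner structure and the smoothness of the
evaluations. The ambient space is not compact here, but all our
trajectories remain in a fixed compact set, because near infinity
$\|\zeta_{+}\|$ decreases and $\|\zeta_{-}\|$ increases along the flow.

Parametrize a trajectory $q$ by $[0,1]$, affinely in the value of $f$,
and project it to $M$. This gives a path $\pth{q}$ that depends
continuously on $q$. For a bouncing trajectory, we concatenate the paths
of its two parts.

\medskip

From now on, the letters $x,y,a,b$ range over the following sets:
$$
x\in\Crit_{0}\cup\{\star\},\quad y\in\Crit_{1}\cup\{\star\},\quad
a\in\Crit_{n},\quad b\in\Crit_{n-1}\cup\{\diamond\}.
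$$
Let $o$ and $o'$ be the zero length trajectories at $\star$ and
$\diamond$; they are neutral for concatenation. To treat base points and
critical points $c$ alike, put
$$
S(c)=\cM(M,c),\quad S(\star)=\{o\},\qquad
U(c)=\cM(c,M),\quad U(\diamond)=\{o'\},
$$
and let $B(\,\cdot\,,\,\cdot\,)\subset U(\,\cdot\,)\times S(\,\cdot\,)$
be the set of pairs $(\xi,v)$ with $\ev_{+}(\xi)=\ev_{-}(v)$. Thus
$B(c,c')=\bM(c,c')$, $B(c,\star)=\cM(c,\star)$ and
$B(\diamond,c)=\cM(\diamond,c)$.

\section{Generators}

A \emph{step through $y$} is an oriented component of the $1$-manifold
$\cM(y,M)$ that is an arc. The opposite of a step $\sigma$ is written
$\bar\sigma$. An end of a step is a broken trajectory $\beta\alpha$, with
$\beta\in\cM(y,x)$, $\alpha\in\cM(x,M)$ and $x\in\Crit_{0}$. The only
exception is the end $o$ of $\cM(\star,M)$, for which we set $x=\star$
and $\beta=\alpha=o$.

\begin{definition}
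  Let $G$ be the finite graph whose vertices are $o$ and the elements of
  $\cM(x,M)$, $x\in\Crit_{0}$, and in which a step from $\beta\alpha$ to
  $\beta'\alpha'$ is an edge from $\alpha$ to $\alpha'$. A \emph{Morse
  loop} is an edge path from $o$ to $o$, and $\cL=\pi_{1}(G,o)$.
\end{definition}

The maps $\ev_{+}$ on the steps define a continuous map $G\to M$. It
sends a Morse loop $\rho$ to a loop $\ev(\rho)$, and induces the
\emph{evaluation} morphism $\ev_{*}:\cL\to\pi_{1}(M,\star)$.

In an edge path $\sigma_{1}\cdots\sigma_{l}$, we always name the data as
follows: $\sigma_{j}$ goes through $y_{j}$, from $\beta_{j}\alpha_{j-1}$
to $\beta'_{j}\alpha_{j}$, and the vertex $\alpha_{j}$ is a trajectory
issued from $x_{j}$.

\section{Crocodile walks}\label{sec:walks}

It is convenient to isolate the few properties of the crocodile walk that
we use.

\begin{definition}\label{def:walk}
  A \emph{walk} $w$ consists of a Morse loop $\sigma_{1}\cdots\sigma_{l}$
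  with $l\geq0$, times $0=t_{0}<\dots<t_{l+1}=1$, paths
  $v_{j}:[t_{j},t_{j+1}]\to S(x_{j})$ for $0\leq j\leq l$, and points
  $s_{j}\in S(y_{j})$ for $1\leq j\leq l$, such that
  \begin{equation}\label{eq:down}
    v_{j-1}(t_{j})=s_{j}\beta_{j},\qquad v_{j}(t_{j})=s_{j}\beta'_{j}.
  \end{equation}
  Its \emph{word} is $[w]=\sigma_{1}\cdots\sigma_{l}\in\cL$. The paths
  $\ev_{-}\circ v_{j}$ join up into a loop based at $\star$, called the
  \emph{track} of $w$. The walk \emph{follows} a based loop $\gamma$ if
  its track is $\gamma\circ h$, for some continuous $h:[0,1]\to[0,1]$
  fixing $0$ and $1$.
\end{definition}

Notice that $v_{0}$ and $v_{l}$ are constant, equal to $o$. Walks can
therefore be concatenated and reversed, and each walk follows its own
track.

\begin{lemma}\label{lem:track}
  If $w$ follows $\gamma$, then $\ev_{*}[w]$ is the class of $\gamma$.
\end{lemma}
\begin{proof}
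  By \eqref{eq:down}, the paths $v_{0}\alpha_{0}$, $s_{1}\sigma_{1}$,
  $v_{1}\alpha_{1}$, \dots, $s_{l}\sigma_{l}$, $v_{l}\alpha_{l}$ form a
  loop $q$ in $\cM(M,M)$ based at $o$. Up to pauses, $\ev_{-}\circ q$ is
  the track, which is homotopic to $\gamma$, and $\ev_{+}\circ q$ is the
  evaluation of the word. The paths $\pth{q(t)}$ give a based homotopy
  between these two loops.
\end{proof}

Call a based loop $\gamma$ \emph{regular} if it is piecewise smooth, and
if its pieces and their end points are transverse to $\ev_{-}$ on every
stratum of every $\cM(M,c)$. By the transversality theorem, regular loops
are uniformly dense among based loops. For regular data, the evaluation
of a Morse loop is a regular loop.

\begin{lemma}\label{lem:croco}
  Every regular loop $\gamma$ is followed by a walk in which
  $x_{j}\neq\star$ for $0<j<l$.
\end{lemma}
\begin{proof}
  For a critical point $c$, let $\cM(\gamma,c)$ be the set of
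  $(\tau,v)\in[0,1]\times S(c)$ such that $\gamma(\tau)=\ev_{-}(v)$, and
  put $\cM(\gamma,\star)=\{0,1\}\times\{o\}$. Each $\cM(\gamma,y)$ is
  finite. For $x\in\Crit_{0}$, the space $\cM(\gamma,x)$ is a compact
  $1$-manifold, whose boundary points are the $(\tau,s\beta)$ with
  $(\tau,s)\in\cM(\gamma,y)$ and $\beta\in\cM(y,x)$ for some $y$.

  Consider two finite families of arcs in $[0,1]\times\cM(M,M)$. An
  \emph{upper arc} is an arc component of some $\cM(\gamma,x)$,
  $x\in\Crit_{0}$, followed by a fixed $\alpha\in\cM(x,M)$. A \emph{lower
  arc} is a fixed point of some $\cM(\gamma,y)$, followed by an arc
  component of $\cM(y,M)$. Each point $(\tau,s\beta\alpha)$ with
  $\alpha\neq o$ is an end of exactly one arc of each family. The only
  other ends are $(0,o)$ and $(1,o)$, and each lies on just one arc, a
  lower one. These two points are therefore joined by a unique
  alternating chain of arcs. The lower arcs of the chain provide the
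  $s_{j}$ and $\sigma_{j}$, the upper arcs provide
  $v_{1},\dots,v_{l-1}$, and the coordinate $\tau$ provides $h$.
\end{proof}

The walk just constructed is the \emph{crocodile walk} along $\gamma$.
Its word is denoted by $\Theta(\gamma)$.

\subsection{Upward crocodile walk}\label{sec:up}

Replacing $(f,X,\star)$ by $(-f,-X,\diamond)$ reverses the trajectories,
exchanges $S$ and $U$, and turns $|c|$ into $n-|c|$. Apply lemma
\ref{lem:croco} to these data, and discard the two constant paths at the
ends of the walk. We find that every loop $[-1,2]\to M$ based at
$\diamond$ can be uniformly approximated by a loop $\Gamma$ having an
\emph{upward walk}. This means that there are times
$0=r_{0}<\dots<r_{k}=1$, paths $\xi_{i}:[r_{i-1},r_{i}]\to U(a_{i})$ for
$1\leq i\leq k$, and a continuous map $g:[0,1]\to[-1,2]$, such that
$$
g(0)=-1,\qquad g(1)=2,\qquad \ev_{+}(\xi_{i}(r))=\Gamma(g(r)),
$$
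and, for $0<i<k$,
\begin{equation}\label{eq:up}
  \xi_{i}(r_{i})=u_{i}\chi_{i},\qquad \xi_{i+1}(r_{i})=u'_{i}\chi_{i},
\end{equation}
with $\chi_{i}\in U(b_{i})$, $u_{i}\in\cM(a_{i},b_{i})$ and
$u'_{i}\in\cM(a_{i+1},b_{i})$.

\section{Relations}\label{sec:relations}

\subsection{Relation patches}

Here are the definitions of \cite[section 6.1]{BB}, in our notation. A
path in $\bM(a,M)$ \emph{extends} the edge path
$\sigma_{1}\cdots\sigma_{m}$, where $m\geq0$, if it is a concatenation of
paths
$$
\mu_{0}\alpha_{0},\ p_{1}\sigma_{1},\ \mu_{1}\alpha_{1},\ \dots,\
p_{m}\sigma_{m},\ \mu_{m}\alpha_{m},
$$
in which $\mu_{j}$ is a path in $B(a,x_{j})$ and $p_{j}$ is a point of
$B(a,y_{j})$.

\begin{definition}
  A \emph{patch} at $a$ is a cyclic sequence of paths in $\bM(a,M)$, each
  extending an edge path, of one of two types.
  \begin{itemize}
  \item
    It is a single closed path, and has no open edge.
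  \item
    Each path ends at a trajectory $ue$ and the next one starts at a
    trajectory $ue'$ with the same first part $u\in\cM(a,b)$, where $u$
    and $b$ depend on the junction. The pairs $(e,e')$ are the \emph{open
    edges} of the patch.
  \end{itemize}
  The open edges $(e,e')$ and $(e',e)$ are said to \emph{match}.
\end{definition}

\begin{definition}
  A \emph{tree of patches} is a finite planar tree with a patch at each
  vertex. The open edges of this patch correspond, in cyclic order, to
  the edges of the tree at that vertex, and the two open edges
  corresponding to an edge of the tree match.
\end{definition}

Going once around the tree and concatenating the edge paths that are
extended, we get a closed edge path in $G$, the \emph{bottom} of the
tree.

\subsection{Generators for the relations}

Let $\cP\subset\cL$ be the normal subgroup generated by the bottoms of
the trees of patches, joined to $o$ by arbitrary edge paths. The group of
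relations $\cR$ is the normal subgroup generated by $\cP$ and by the
elements
\begin{equation}\label{eq:first}
  \rho^{-1}\,\Theta(\ev(\rho)),\qquad \rho\text{ a Morse loop}.
\end{equation}

\begin{proposition}\label{prop:sound}
  The subgroup $\cR$ lies in the kernel of $\ev_{*}$.
\end{proposition}
\begin{proof}
  Lemma \ref{lem:track} deals with the elements \eqref{eq:first}. Let
  $\lambda$ be a path of a patch at $a$, running from $q$ to $q'$. Up to
  pauses, $\ev_{+}\circ\lambda$ is the evaluation of the edge path that
  $\lambda$ extends. It is homotopic to $\pth{q}^{-1}\pth{q'}$, because
  all the paths $\pth{\lambda(t)}$ start at the projection of $a$. To an
  open edge $(e,e')$ attach the path $\pth{e}^{-1}\pth{e'}$, which is
  homotopic to $\pth{ue}^{-1}\pth{ue'}$. The product of all these paths
  around the patch telescopes, so it bounds a disc in $M$. Matching open
  edges carry opposite paths. The discs of a tree of patches thus glue
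  into one disc, bounded by the evaluation of the bottom.
\end{proof}

\subsection{Preparation lemmas}\label{sec:prep}

Define the \emph{gap} of a pair $(\xi,v)\in U(\,\cdot\,)\times
S(\,\cdot\,)$ as $d(\ev_{+}(\xi),\ev_{-}(v))$. It is a continuous
function on a compact space, and its zero set is
$B(\,\cdot\,,\,\cdot\,)$. Each end $\beta\alpha$ of a step through $y$,
and each $u\in\cM(a,b)$, gives \emph{face maps}
\begin{align*}
  U(a)\times S(y)&\to U(a)\times S(x), & p&\mapsto p\beta,\\
  U(b)\times S(x)&\to U(a)\times S(x), & p&\mapsto up.
\end{align*}
There are finitely many face maps. They are continuous and preserve the
gap.

Being a compact manifold with corners, $B(a,x)$ has finitely many path
components, all compact. Fix pairwise disjoint open neighbourhoods of
these components in $U(a)\times S(x)$, and call them \emph{zones}. Two
points of gap zero in the same zone are joined by a path in $B(a,x)$.

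\begin{lemma}\label{lem:round}
  There is an $\eps>0$ such that, for all $a,b,x,y$:
  \begin{enumerate}
  \item[(i)]
    every point of $U(a)\times S(x)$ of gap less than $\eps$ lies in a
    zone;
  \item[(ii)]
    every point $p$ of $U(a)\times S(y)$ or $U(b)\times S(x)$ of gap less
    than $\eps$ has a \emph{rounding}, that is, a point $\hat p$ of gap
    zero in the same space, such that each face map defined on this space
    sends $p$ and $\hat p$ into a common zone.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In each of these finitely many compact spaces, the points having the
  required property form an open set: in (ii), a rounding of $p$ is also
  a rounding of all nearby points. This open set contains the points of
  gap zero: in (ii), take $\hat p=p$. On its compact complement, the gap
  has a positive lower bound.
\end{proof}

We fix this $\eps$. Draw the annulus $A=[0,1]\times\R/\Z$ in the plane,
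with the first coordinate $r$ increasing outwards and the second
coordinate $t$ as the angle. A \emph{grid} is a finite family of circles
$\{r=\text{const}\}$ and radii $\{t=\text{const}\}$.

\begin{lemma}\label{lem:curve}
  Fix a grid, and let $\varphi:A\to\R$ be continuous, negative on one
  boundary circle and positive on the other. Every open neighbourhood $O$
  of $\varphi^{-1}(0)$ contains a smooth simple closed curve that winds
  once around $A$, is transverse to the grid and avoids its vertices.
\end{lemma}
\begin{proof}
  Choose $\eta>0$ with $|\varphi|\geq\eta$ on $(A\setminus O)\cup\partial
  A$, and a smooth function $\psi$ with $|\psi-\varphi|<\eta$. By Sard's
  theorem, after adding a small constant to $\psi$, its zero level is
  regular, transverse to the grid and to the radius $\{t=0\}$, and
  disjoint from the vertices. This level is a finite union of simple
  closed curves in $O\setminus\partial A$. It meets $\{t=0\}$ an odd
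  number of times, since $\psi$ has opposite signs at the two ends. One
  of the curves is therefore not contractible in $A$, and being simple,
  it winds once.
\end{proof}

\subsection{Nearby loops}

\begin{proposition}\label{prop:close}
  Let the walks $w$ and $w'$ follow based loops $\gamma$ and $\gamma'$
  such that $d(\gamma(\tau),\gamma'(\tau))<\eps$ for all $\tau$. Then
  $[w][w']^{-1}\in\cP$.
\end{proposition}

\begin{proof}
  Concatenate $w$ with the reverse of $w'$. We use the notation of
  definition \ref{def:walk} for the resulting walk, and may assume $l>0$.
  Let $\kappa$ be its track. There is a continuous map $h:\R/\Z\to[0,1]$
  such that, for each $t$, the point $\kappa(t)$ is $\gamma(h(t))$ or
  $\gamma'(h(t))$.

  Extend $\gamma$ in any way to a loop $[-1,2]\to M$ based at $\diamond$.
  Approximate this extension by a loop $\Gamma$ with an upward walk, as
  in section \ref{sec:up}, so closely that on $[0,1]$ it is at distance
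  less than $\eps$ from both $\gamma$ and $\gamma'$.

  \medskip\noindent\emph{The curve.}
  The circles $r=r_{i}$ ($0<i<k$) and the radii $t=t_{j}$ ($1\leq j\leq
  l$) cut $A$ into boxes $[r_{i-1},r_{i}]\times[t_{j},t_{j+1}]$. For each
  $i$, the indices $j=0$ and $j=l$ make up a single box, on which
  $v_{0}=v_{l}=o$. On the box $(i,j)$, consider the continuous map
  $$
  F_{ij}(r,t)=(\xi_{i}(r),v_{j}(t))\in U(a_{i})\times S(x_{j}).
  $$
  Its gap is $d(\Gamma(g(r)),\kappa(t))$. This is a continuous function
  on the whole of $A$, and it is less than $\eps$ wherever
  $\varphi(r,t)=g(r)-h(t)$ vanishes. Moreover $\varphi\leq-1$ for $r=0$
  and $\varphi\geq1$ for $r=1$. Lemma \ref{lem:curve} hence gives a curve
  $C$ along which the gap is less than $\eps$ (see figure
  \ref{fig:tree}). Orient $C$ so that its winding number is $+1$.

  Travel along $C$ from a point where $t=0$. Write down $\sigma_{j}$ at
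  each positive crossing of the radius $t=t_{j}$, and $\bar\sigma_{j}$ at
  each negative crossing. Since the winding number is $+1$, the result is
  a Morse loop that reduces to $\sigma_{1}\cdots\sigma_{l}=[w][w']^{-1}$.
  We show that, read cyclically, it is the bottom of a tree of patches.

  \medskip\noindent\emph{The paths.}
  At each point $z$ where $C$ crosses the grid, put
  $$
  p_{z}=
  \begin{cases}
    (\xi_{i}(r),s_{j})\in U(a_{i})\times S(y_{j})
      &\text{if } z=(r,t_{j}),\ r\in[r_{i-1},r_{i}],\\
    (\chi_{i},v_{j}(t))\in U(b_{i})\times S(x_{j})
      &\text{if } z=(r_{i},t),\ t\in[t_{j},t_{j+1}].
  \end{cases}
  $$
  By \eqref{eq:down} and \eqref{eq:up}, the maps $F$ of the two boxes
  adjacent to $z$ send $z$ to images of $p_{z}$ under face maps. These
  are $p_{z}\beta_{j}$ and $p_{z}\beta'_{j}$ in the first case, and
  $u_{i}p_{z}$ and $u'_{i}p_{z}$ in the second. In particular, the gap of
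  $p_{z}$ is less than $\eps$, and we choose a rounding $\hat p_{z}$.

  Consider the arc of $C$ between two consecutive crossings $z$ and $z'$,
  lying in the box $(i,j)$. Its image under $F_{ij}$ is connected, so it
  lies in a single zone, by lemma \ref{lem:round}(i). Its two ends are
  images of $p_{z}$ and $p_{z'}$ under face maps. The images of
  $\hat p_{z}$ and $\hat p_{z'}$ under the same maps lie in the same zone
  and have gap zero, so they are joined by a path $\mu$ in
  $B(a_{i},x_{j})$. Assign the path $\mu\alpha_{j}$ to the arc. To a
  crossing $z$ of the radius $t=t_{j}$, assign the path
  $\hat p_{z}\sigma_{j}$ or $\hat p_{z}\bar\sigma_{j}$, according to its
  sign.

  These paths fit end to end as long as no circle is crossed. Cut $C$
  into \emph{pieces} at its crossings with the circles. A piece lying in
  the ring $r_{i-1}\leq r\leq r_{i}$ then carries a path in
  $\bM(a_{i},M)$, which extends the steps written down along that piece.
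  At a crossing $z=(r_{i},t)$ with $t\in[t_{j},t_{j+1}]$, put
  $e_{z}=\hat p_{z}\alpha_{j}$. The extremities at $z$ of the two
  adjacent paths are
  \begin{equation}\label{eq:ends}
    u_{i}e_{z}\ \text{ on the inner side},\qquad
    u'_{i}e_{z}\ \text{ on the outer side}.
  \end{equation}

  \noindent\emph{The tree.}
  If $C$ crosses no circle, it carries a closed path, which is a patch,
  and we are done. Otherwise, let $\Delta$ be the disc bounded by $C$ in
  the plane. The circles that meet $C$ intersect $\Delta$ in disjoint
  arcs, which we call \emph{chords}. They cut $\Delta$ into smaller
  discs, and the dual graph of this decomposition is a planar tree.

  Orient the boundary of each small disc in agreement with $C$. It
  consists alternately of pieces and chords. If a piece ends at $z$ and
  the next one starts at $z'$, then $z$ and $z'$ are the ends of a chord
  on some circle $r=r_{i}$, and both pieces lie on the same side of that
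  circle. Hence all the pieces around a small disc lie in one ring, and
  by \eqref{eq:ends} their paths form a patch, with the open edge
  $(e_{z},e_{z'})$ at this chord. The disc on the other side runs through
  the chord from $z'$ to $z$, so it has the matching open edge
  $(e_{z'},e_{z})$. We have built a tree of patches. Going around it
  amounts to travelling along $C$, so its bottom is the word written down
  above.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=.9]
    \def\levelcurve{plot[domain=0:360,samples=180]
      ({\x}:{1.55+.55*cos(3*\x)+.3*cos(\x)}) -- cycle}
    \fill[blue!8] \levelcurve;
    \draw (0,0) circle (.4);
    \draw (0,0) circle (2.8);
    \foreach \R in {1.3,2.15}{\draw[gray] (0,0) circle (\R);}
    \foreach \T in {22,82,...,322}{\draw[gray] (\T:.4)--(\T:2.8);}
    \begin{scope}
      \clip \levelcurve;
      \foreach \R in {1.3,2.15}{\draw[red,very thick] (0,0) circle (\R);}
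    \end{scope}
    \draw[blue,thick] \levelcurve;
    \node[blue] at (98:1.9) {$C$};
    \node at (22:3.1) {$\sigma_{1}$};
    \node at (82:3.1) {$\sigma_{2}$};
    \node at (322:3.1) {$\sigma_{l}$};
  \end{tikzpicture}
  \caption{The radii crossed by $C$ spell the relation. The chords, in
    red, cut the disc bounded by $C$ into a tree of patches.}
  \label{fig:tree}
\end{figure}

\subsection{Proof of theorem \ref{thm:main}}\label{sec:proof}

We first claim that \emph{two walks with homotopic tracks have the same
word modulo $\cP$}. By uniform continuity of a homotopy, the two tracks
are the first and last terms of a finite sequence of based loops, each at
distance less than $\eps$ from the next. After a small perturbation the
intermediate loops are regular, so they are followed by walks (lemma
\ref{lem:croco}). Proposition \ref{prop:close}, applied to each pair of
consecutive loops, proves the claim.

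By proposition \ref{prop:sound}, $\ev_{*}$ descends to $\cL/\cR$. It is
onto by lemmas \ref{lem:track} and \ref{lem:croco}, since every homotopy
class contains a regular loop. Finally, let $\rho$ be a Morse loop such
that $\ev(\rho)$ is contractible. The crocodile walk along $\ev(\rho)$
has a contractible track, and so does the walk with no step. By the
claim, $\Theta(\ev(\rho))\in\cP$, and \eqref{eq:first} gives
$\rho\in\cR$. \qed

\begin{remark}
  The proof gives slightly more. Since walks can be concatenated, the
  claim shows that $\Theta$ induces a group morphism
  $\pi_{1}(M,\star)\to\cL/\cP$, which is a section of the evaluation.
  Hence $\rho\mapsto\Theta(\ev(\rho))$ is a morphism modulo $\cP$, and it
  is enough to impose the relations \eqref{eq:first} for the finitely
  many elements of a basis of the free group $\cL$.
\end{remark}

\end{document}
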